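\documentclass[12pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsfonts,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}
\hypersetup{allcolors=blue}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathscr E}
\newcommand{\e}{\mathfrak e}

\begin{document}

\title[Light cones uniformly in the potential]{Light cones for periodic Schr\"odinger operators, uniformly in the potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

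\begin{abstract}
Lieb-Robinson bounds with small velocity are known for $\Delta+\mu V$ on $\Z^d$ when $\mu$ is large and the periodic potential $V$ is non-degenerate. We remove both assumptions. For every periodic potential and every decay rate $\eta>0$, we prove a Lieb-Robinson bound whose velocity is $\sinh(K\eta)/(K\eta)$ times the asymptotic velocity. The constant $K$ and the prefactor do not depend on $V$ or $\mu$. In one dimension $K$ can be taken to be the period, and this is optimal. We then show that for every periodic $V$ the asymptotic velocity and the measure of the spectrum are asymptotic to positive multiples of $\mu^{-\alpha}$, and we identify the integer $\alpha$ and the leading coefficients. For degenerate potentials, $\alpha$ is not determined by the level sets of $V$.
\end{abstract}

\maketitle
\allowdisplaybreaks

\section{Introduction}

A quantum particle in a periodic medium spreads ballistically \cite{AK,DLY,F21}, and there are two common ways of assigning a speed to this motion. The \emph{asymptotic velocity} measures the linear growth of the position operator and can be read off from the band functions. A \emph{Lieb-Robinson velocity}, named after \cite{LR}, describes a \emph{light cone} outside of which the propagator is exponentially small at all times. The second dominates the first. The converse is more delicate, since it requires control of non-self-adjoint Floquet matrices near band crossings.

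Abdul-Rahman, Darras, Fischbacher and Stolz \cite{ADFS} studied both velocities for $H_\mu=\Delta+\mu V$ on $\Z$, where $V$ has period $p$ and is \emph{non-degenerate}, i.e., injective on a period cell. For large $\mu$ they obtained a Lieb-Robinson velocity $\mathcal O(1/\mu)$ and an asymptotic velocity $\mathcal O(1/\mu^{p-1})$. Abdul-Rahman, Fillman, Fischbacher and Liu \cite{AFFL} closed this gap. For non-degenerate potentials on $\Z^d$ they showed that both velocities have the exact order $\mu^{1-p_0}$, where $p_0$ is the shortest period, and they asked whether the two can scale differently in other settings. Both proofs need the Floquet eigenvalues to stay apart, which is the role of non-degeneracy and of large coupling.

For a \emph{fixed} periodic operator, Cedzich, Joye, Werner and Werner \cite{CJWW} proved exponential tail estimates outside the convex hull of the group velocities, with a rate that typically vanishes like the power $3/2$ of the distance; see also \cite{SW}. These estimates are asymptotic in time and their rate depends on the operator, so they do not compare the two velocities along a family such as $H_\mu$. For electric quantum walks, whose dispersion relation is explicit, sharp Lieb-Robinson velocities were found in \cite{ACS}. For degenerate potentials at large coupling, the known results concern the measure of the spectrum. Fillman \cite{F25} characterized when it tends to zero. Last \cite{Last} (on $\Z$) and Saburova \cite{Sab} (on periodic graphs) gave upper bounds in terms of the level sets of $V$, and finding a sharp bound is posed as an open problem in \cite[Remark 1.4]{Sab}.

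We have three main results, none of which assumes non-degeneracy. Thm~\ref{thm:main} is a Lieb-Robinson bound for all periodic potentials on $\Z^d$ and all couplings. At a given decay rate, its prefactor and the ratio of its velocity to the asymptotic velocity depend only on $d$ and the period. This ratio tends to $1$ with the decay rate. Thus the two velocities cannot scale differently in any family of fixed period, which answers the question of \cite{AFFL} for such families. Thm~\ref{thm:1d} gives the optimal velocity in one dimension, with absolute constants. Thm~\ref{thm:large} finds the large coupling asymptotics of the velocity and of the measure of the spectrum for every periodic potential. Together with Example~\ref{ex}, which shows that the bound of Last and Saburova is not always sharp, this settles the problem from \cite{Sab}.

The paper is organized as follows. Section~\ref{sec:model} contains the model, the results, and the reduction to Floquet matrices. In Section~\ref{sec:1d} we treat $d=1$, where everything is explicit. Section~\ref{sec:general} proves Thm~\ref{thm:main}. As in \cite{ADFS,AFFL,CJWW,SW}, we use complex quasimomenta in the manner of Combes and Thomas \cite{CT}. The new ingredient is a uniform zero-free region for the characteristic polynomial, which replaces eigenvalue perturbation theory. Large coupling is discussed in Section~\ref{sec:large}. Two auxiliary arguments are given in the appendices.

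\section{Model, main results, and Floquet matrices}\label{sec:model}

\subsection{Model and main results}
Let $\e_1,\ldots,\e_d$ be the standard basis of $\Z^d$ and let $p=(p_1,\ldots,p_d)$ be a vector of positive integers. We write $N:=p_1\cdots p_d$ and $p_0:=\min_ip_i$. A potential $V:\Z^d\to\R$ is $p$-periodic if $V(n+p_i\e_i)=V(n)$ for all $n$ and $i$. For $\mu>0$ we consider
\begin{equation}
[H_\mu\psi](n)=[\Delta\psi](n)+\mu V(n)\psi(n),\qquad [\Delta\psi](n)=\sum_{|n'-n|_1=1}\psi(n'),
\end{equation}
on $\ell^2(\Z^d)$. We denote by $X=(X_1,\ldots,X_d)$ the position operator, by $\chi_S$ the projection onto $\ell^2(S)$, and by $|\cdot|$ the Euclidean norm.

Let $E_1(k)\le\ldots\le E_N(k)$, $k\in\R^d$, be the band functions, that is, the eigenvalues of the Floquet matrix \eqref{eq:floquet} below. They are Lipschitz continuous. For a unit vector $\omega\in\R^d$ put
\begin{equation}
v^{(\mu)}(\omega):=\max_j\|\omega\cdot\nabla E_j\|_\infty,\qquad v_{Asy}^{(\mu)}:=\max_{|\omega|=1}v^{(\mu)}(\omega).
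\end{equation}
By the results on ballistic transport \cite{AK,DLY,F21}, $v_{Asy}^{(\mu)}$ is the supremum of $\lim_{t\to\infty}t^{-1}\||X|e^{-itH_\mu}\psi\|$ over normalized $\psi$ in the domain of $|X|$. This is the asymptotic velocity as defined in \cite{AFFL}.

\begin{thm}\label{thm:main}
There is $K=K(d,p)$ such that, for every $p$-periodic $V$, every unit vector $\omega$, and all $\mu>0$, $\eta>0$, $t\in\R$,
\begin{equation}\label{eq:main}
\big\|e^{\eta\omega\cdot X}e^{-itH_\mu}e^{-\eta\omega\cdot X}\big\|\le Ke^{K\eta}\exp\Big(v^{(\mu)}(\omega)\,|t|\,\frac{\sinh K\eta}{K}\Big).
\end{equation}
In particular, for all $n,n'\in\Z^d$,
\begin{equation}\label{eq:LR}
|\langle\delta_n,e^{-itH_\mu}\delta_{n'}\rangle|\le Ke^{K\eta}\,e^{-\eta(|n-n'|-v_{LR}^{(\mu)}|t|)},\quad\text{where}\quad v_{LR}^{(\mu)}:=\frac{\sinh K\eta}{K\eta}\,v_{Asy}^{(\mu)}.
\end{equation}
\end{thm}

Here \eqref{eq:LR} follows by taking $\omega$ in the direction of $n-n'$. By Lemma~\ref{lem:M} below, the exponential growth rate in $t$ of the left side of \eqref{eq:main} is at least $\eta v^{(\mu)}(\omega)$. So the cone is the smallest possible one, in every direction, as $\eta\to0$.

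For $d\ge2$ our proof uses compactness and gives no numerical value for $K$. In one dimension we find the best value.

\begin{thm}\label{thm:1d}
Let $d=1$. For every $p$-periodic $V$, all integers $n\le n'$, and all $\mu>0$, $\eta>0$, $t\in\R$,
\begin{equation}\label{eq:1d}
\big\|\chi_{[n',\infty)}e^{-itH_\mu}\chi_{(-\infty,n]}\big\|\le e^{1+2p\eta}\exp\Big(-\eta(n'-n)+v_{Asy}^{(\mu)}\,|t|\,\frac{\sinh p\eta}{p}\Big).
\end{equation}
For no $p$ and $\eta$ can $p^{-1}\sinh p\eta$ be replaced by a smaller number, even if the prefactor may depend on $V$ and $\mu$.
\end{thm}

To compare with \cite{ADFS}, where distances are counted in period cells, take $\eta=\eta_0/p$. The $p\times p$ blocks of the propagator then satisfy
\begin{equation}
\|e^{-itH_\mu}(j,j')\|\le e^{1+3\eta_0}\exp\Big(-\eta_0|j-j'|+\frac{v_{Asy}^{(\mu)}}{p}|t|\sinh\eta_0\Big),
\end{equation}
with no restriction on $V$, $\mu$ or $p$.

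Both theorems describe the wave front. Suppose that $S,S'\subset\Z^d$ satisfy $\omega\cdot(n-n')\ge v|t|+u$ for all $n\in S$ and $n'\in S'$, where $v=v^{(\mu)}(\omega)$ and $u>0$. Choose $K\eta=\min\{1,(u/(v|t|))^{1/2}\}$ in \eqref{eq:main} and use $\sinh x\le x+x^3/5$ on $[0,1]$. This gives
\begin{equation}
\|\chi_Se^{-itH_\mu}\chi_{S'}\|\le eK\exp\Big(-\frac4{5K}\min\Big\{u,\frac{u^{3/2}}{(v|t|)^{1/2}}\Big\}\Big).
\end{equation}
Hence the front has width $\mathcal O(1+(v|t|)^{1/3})$, uniformly in the potential. This is the Airy scale of the free evolution, and it is a uniform, finite-time form of the $3/2$ law of \cite{CJWW}.

It remains to determine $v_{Asy}^{(\mu)}$ for large $\mu$. By Rellich's theorem \cite[Ch.~II]{Kato}, for each fixed real $k$ and all sufficiently large $\mu$ there are convergent expansions
\begin{equation}\label{eq:series}
E_j(k)=\mu\sum_{r\ge0}\zeta_j^{(r)}(k)\,\mu^{-r}.
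\end{equation}
Let $\alpha=\alpha(V)$ be the smallest integer such that one of the functions $f_j:=\zeta_j^{(\alpha+1)}$ is not constant. Call $j$ and $j'$ \emph{equivalent} if $\zeta_j^{(r)}=\zeta_{j'}^{(r)}$ for all $r\le\alpha$. Finally, let $m(V)$ be the smallest $m$ such that $V$ is constant along some infinite sequence of distinct sites whose consecutive $\ell^1$-distances are at most $m$.

\begin{thm}\label{thm:large}
Let $V$ be any $p$-periodic potential. Then $\alpha$ exists, the functions $f_j$ are Lipschitz continuous, and
\begin{equation}\label{eq:alpha}
m(V)-1\le\alpha\le p_0-1.
\end{equation}
Moreover,
\begin{equation}\label{eq:large}
\lim_{\mu\to\infty}\mu^\alpha v_{Asy}^{(\mu)}=\max_j\Lip(f_j),\qquad
\lim_{\mu\to\infty}\mu^\alpha|\spec H_\mu|=\sum_J\Big|\bigcup_{j\in J}f_j(\R^d)\Big|,
\end{equation}
where $J$ runs over the equivalence classes and $|\cdot|$ is Lebesgue measure. Both limits are positive.
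\end{thm}

Thus \eqref{eq:LR} holds with a velocity of the optimal order $\mu^{-\alpha}$ and a prefactor independent of $\mu$. For non-degenerate $V$ we have $m(V)=p_0$, and we recover the exponent of \cite{AFFL} (that paper also gives an error term in this case). For $d=1$, every non-constant $V$ has $m(V)\ge2$, so the $\mathcal O(1/\mu)$ bound of \cite{ADFS} holds for all such potentials.

The bound of \cite{Last,Sab} can be written as $|\spec H_\mu|=\mathcal O(\mu^{1-m(V)})$. Given \eqref{eq:large}, the first inequality in \eqref{eq:alpha} is therefore due to these authors. We include a short proof in Appendix~\ref{app:level}.

\subsection{Floquet matrices}\label{sec:floquet}
We drop the index $\mu$ when it is fixed. For $k\in\C^d$, the Floquet matrix acts on the $N$-dimensional space of $p$-periodic functions by
\begin{equation}\label{eq:floquet}
[H(k)u](n)=\sum_{i=1}^d\big(e^{ik_i}u(n+\e_i)+e^{-ik_i}u(n-\e_i)\big)+\mu V(n)u(n).
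\end{equation}
It is self-adjoint for real $k$. For $\xi\in\R^d$, the operator $H_\xi:=e^{\xi\cdot X}He^{-\xi\cdot X}$ is bounded and periodic, with Floquet matrices $H(k+i\xi)$. Summing the exponential series gives
\begin{equation}\label{eq:fiber}
\|e^{\xi\cdot X}e^{-itH}e^{-\xi\cdot X}\|=\|e^{-itH_\xi}\|=\max_{k\in\R^d}\|e^{-itH(k+i\xi)}\|.
\end{equation}
By the spectral radius formula,
\begin{equation}\label{eq:M}
M(\xi):=\max\{|\IM E|:E\in\spec H(k+i\xi),\ k\in\R^d\}=\lim_{t\to\infty}\frac1t\log\max_\pm\|e^{\pm itH_\xi}\|.
\end{equation}
The two signs give the same norm, since $H_\xi$ has real matrix elements.

\begin{lem}\label{lem:M}
For every unit vector $\omega$ and every $\eta>0$, we have $M(\eta\omega)\ge\eta\,v(\omega)$.
\end{lem}

\begin{proof}
Let $0<\eta'<\eta$. The three lines theorem, applied to $s\mapsto e^{-itH(k+s\omega)}$, gives $\|e^{-itH_{\eta'\omega}}\|\le\|e^{-itH_{\eta\omega}}\|^{\eta'/\eta}$. Hence $M(\eta'\omega)/\eta'\le M(\eta\omega)/\eta$. By Rellich's theorem, the eigenvalues of $H(k+s\omega)$ near $s=0$ are analytic functions $\lambda(s)$, real for real $s$. Since $\IM\lambda(i\eta')=\eta'\lambda'(0)+\mathcal O(\eta'^2)$, we obtain $|\lambda'(0)|\le M(\eta\omega)/\eta$ for every real $k$.
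\end{proof}

\section{Warm-up: the optimal bound in one dimension}\label{sec:1d}

In this section we prove Thm~\ref{thm:1d}. Put $w:=v_{Asy}/p$. We use the following standard facts \cite[Ch.~7]{Teschl}. The discriminant $D$ is a monic real polynomial of degree $p$ with
\begin{equation}
\det(E-H(k))=D(E)-2\cos pk.
\end{equation}
If $k$ is real and $\sin pk\ne0$, the zeros $E_j(k)$ are simple, and
\begin{equation}\label{eq:der}
D'(E_j(k))\,E_j'(k)=-2p\sin pk.
\end{equation}
For non-real $E$ we can write $D(E)=2\cos(\varphi+i\tau(E))$ with $\varphi\in\R$ and $\tau(E)>0$. A solution of $Hu=Eu$ that is square summable at $+\infty$ satisfies $|u(n+p)|=e^{-\tau(E)}|u(n)|$. Thus $\tau/p$ is the Lyapunov exponent.

\begin{lem}\label{lem:lyap}
For all non-real $E$, we have $\sinh\tau(E)\ge|\IM E|/w$.
\end{lem}

We prove the lemma after deducing the theorem. To pass from time averages to fixed times we split the propagator as in the generation theorem of Gomilko \cite{Gom} and Shi and Feng \cite{SF}.

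\begin{proof}[Proof of Thm~\ref{thm:1d}]
By complex conjugation and translation, we may assume $t>0$ and $n=0$. Let $\ell:=\lfloor n'/p\rfloor$, and let $\psi$ and $\phi$ be unit vectors supported in $(-\infty,0]$ and $[\ell p,\infty)$, respectively. We will show that
\begin{equation}\label{eq:goal}
|\langle\phi,e^{-itH}\psi\rangle|\le e\cdot e^{wt\sinh\tau-(\ell-1)\tau}\quad\text{for all }\tau\ge0.
\end{equation}
This gives \eqref{eq:1d} with $\tau=p\eta$. If $\ell-1\le wt$, then \eqref{eq:goal} is trivial. Otherwise $\ell\ge2$, and it suffices to treat the minimizing $\tau$, given by $\cosh\tau=(\ell-1)/(wt)$. We may also assume $\tau\ge1/\ell$, since otherwise the right side exceeds $1$.

Put $y:=w\sinh\tau$ and $\psi_s:=e^{-isH}\psi$. If $\IM E=y$, then $\tau(E)\ge\tau$ by Lemma~\ref{lem:lyap}. On $[0,\infty)$ the vector $u=(E-H)^{-1}\psi$ agrees with a square summable solution, so $\|\chi_{[jp,\infty)}u\|\le e^{-j\tau}\|u\|$ for $j\ge0$. Since $\int_0^\infty e^{iEs}\psi_s\,ds=iu$, Plancherel's theorem gives
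\begin{equation}
\int_0^\infty e^{-2ys}\|\chi_{[jp,\infty)}\psi_s\|^2\,ds\le e^{-2j\tau}\int_0^\infty e^{-2ys}\,ds=\frac{e^{-2j\tau}}{2y}.
\end{equation}
Let $\delta:=1/\ell$ and $\sigma:=\tau-\delta\ge0$. Define $W(x):=e^{\sigma J(x)}$ for $x\in\Z$, where $J(x)$ is the number of $j\in\{1,\ldots,\ell\}$ with $jp\le x$. Then $W^2=1+(1-e^{-2\sigma})\sum_{j=1}^\ell e^{2j\sigma}\chi_{[jp,\infty)}$, and hence
\begin{equation}
\int_0^\infty e^{-2ys}\|W\psi_s\|^2\,ds\le\frac1{2y}\,\frac{1-e^{-2\tau}}{1-e^{-2\delta}}=\frac{e^{-\sigma}}{2w\sinh\delta}.
\end{equation}
By reflection and complex conjugation, the same bound holds for $\phi_s:=e^{isH}\phi$ with the weight $\tilde W(x):=W(\ell p-x)$. Note that $W\tilde W\ge e^{\sigma(\ell-1)}$ and that $\langle\phi,e^{-itH}\psi\rangle=\langle\phi_{t-s},\psi_s\rangle$ for all $s$. The Cauchy-Schwarz inequality now gives
\begin{equation}
te^{-yt}|\langle\phi,e^{-itH}\psi\rangle|\le e^{-\sigma(\ell-1)}\int_0^te^{-y(t-s)}\|\tilde W\phi_{t-s}\|\,e^{-ys}\|W\psi_s\|\,ds\le\frac{e^{-\sigma\ell}}{2w\sinh\delta}.
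\end{equation}
Therefore
\begin{equation}
|\langle\phi,e^{-itH}\psi\rangle|\le\frac{e\ell}{2wt}\,e^{wt\sinh\tau-\ell\tau}.
\end{equation}
Since $\ell/(2wt)\le(\ell-1)/(wt)=\cosh\tau\le e^\tau$, this proves \eqref{eq:goal}.

For optimality, suppose that the bound holds with a number $\beta\ge0$ in place of $p^{-1}\sinh p\eta$. Then $|\langle\delta_n,e^{-itH}\delta_{n'}\rangle|\le Ce^{-\eta|n-n'|+\beta v_{Asy}|t|}$. The Schur test and \eqref{eq:M} give $M(\eta')\le\beta v_{Asy}$ for $0<\eta'<\eta$. Now let $V$ be non-degenerate and $\mu\to\infty$. The polynomial $\mu^{-p}D(\mu\zeta)$ converges to $\prod_j(\zeta-V(j))$, which has simple zeros. So the implicit function theorem shows that the eigenvalues of $H(k)$ are
\begin{equation}
z_j+\frac{2\cos pk+o(1)}{D'(z_j)},
\end{equation}
where the $z_j$ are the (real) zeros of $D$ and $o(1)$ is analytic in $k$ and uniform for $|\IM k|\le\eta$. Hence $M(\eta')/v_{Asy}\to p^{-1}\sinh p\eta'$. Letting $\eta'\to\eta$ gives $\beta\ge p^{-1}\sinh p\eta$.
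\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lyap}]
Let $E=a+iy$ with $y>0$. We first show that every polynomial $F$ with only real, simple zeros $z_1<\ldots<z_p$ satisfies
\begin{equation}\label{eq:poly}
|F(E)|\ge y\min_j|F'(z_j)|.
\end{equation}
If $a\le z_1$, then $|E-z_1|\ge y$ and $|E-z_j|\ge|z_1-z_j|$, so $|F(E)|\ge y|F'(z_1)|$. The case $a\ge z_p$ is symmetric. If $z_j\le a\le z_{j+1}$, write $F(z)=(z-z_j)(z-z_{j+1})G(z)$. Computing the area of the triangle with vertices $z_j,z_{j+1},E$ gives $|E-z_j||E-z_{j+1}|\ge y(z_{j+1}-z_j)$. Moreover, $\log|G|$ is concave on $[z_j,z_{j+1}]$, so
\begin{equation}
|G(E)|\ge|G(a)|\ge\min\{|G(z_j)|,|G(z_{j+1})|\}=\frac{\min\{|F'(z_j)|,|F'(z_{j+1})|\}}{z_{j+1}-z_j}.
\end{equation}
This proves \eqref{eq:poly}.

Apply \eqref{eq:poly} to $F=D-2\cos\theta$ with $\theta\in(0,\pi)$. By \eqref{eq:der}, $|F'|\ge2w^{-1}\sin\theta$ at all zeros of $F$. With $\tau=\tau(E)$ we obtain
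\begin{equation}
|\cos(\varphi+i\tau)-\cos\theta|\ge\frac yw\sin\theta.
\end{equation}
Choose $\theta$ such that $\cos\theta=\cos\varphi/\cosh\tau$. Then the left side equals
\begin{equation}
\sinh\tau\,|\cos\varphi\tanh\tau-i\sin\varphi|=\sinh\tau\,\sin\theta,
\end{equation}
and the lemma follows.
\end{proof}

\section{A Lieb-Robinson velocity in general dimension}\label{sec:general}

This section contains the proof of Thm~\ref{thm:main}. All constants depend only on $d$ and $N$.

For $\omega\in\R^d$ with $|\omega|\le1$, let $\E_\omega$ be the space of entire solutions of
\begin{equation}\label{eq:ode}
\prod_{\nu\in\Z^d,\ |\nu|_1\le N}\Big(\frac d{ds}-i\nu\cdot\omega\Big)^{N+1}f=0.
\end{equation}
The order $q$ of this equation does not depend on $\omega$. The space $\E_\omega$ is translation invariant and contains $s^le^{i(\nu\cdot\omega)s}$ for $0\le l\le N$ and $|\nu|_1\le N$. If $f\in\E_\omega$ and $0<r\le1$, then $f(r\,\cdot)\in\E_{r\omega}$. The following facts are proved in Appendix~\ref{app:exp}.

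\begin{lem}\label{lem:exp}
There is $C\ge1$ such that for all $|\omega|\le1$ and $f\in\E_\omega$:
\begin{itemize}
\item[(a)] $|f^{(l)}(0)|\le C^l\max_{l'<q}|f^{(l')}(0)|$ for all $l\ge0$.
\item[(b)] $|f(s)|\le Ce^{C|s|}\max_{[-1,1]}|f|$ for all $s\in\C$.
\item[(c)] If $f$ has no zeros in the disc $|s-i|<1/2$, then $\max_{[-1,1]}|f|\le C|f(i)|$.
\end{itemize}
\end{lem}

We call $P(x,s)$ \emph{admissible} if it is a monic polynomial in $x$ of degree at most $N$, its coefficients lie in one space $\E_\omega$, and for real $s$
\begin{equation}
P(x,s)=\prod_j(x-x_j(s))
\end{equation}
with real, \emph{non-increasing} functions $x_j$ of Lipschitz constant at most $2$. Real translations of $x$ and $s$ preserve admissibility.

The example to keep in mind is the following. Let $F(E,s)$ be monic in $E$ of degree $N'\le N$, with coefficients in the span of the functions $e^{i(\nu\cdot\omega)s}$, $|\nu|_1\le N$. Suppose that for real $s$ its zeros are real functions of $s$ with Lipschitz constant at most $v$, where $v>0$. Then
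\begin{equation}\label{eq:shear}
P(x,s):=v^{-N'}F(v(x+s),s)
\end{equation}
is admissible. This change of variables amounts to passing to the frame that moves with velocity $v$.

We need two zero-free regions.

\begin{lem}\label{lem:far}
There is $C_1\ge1$ such that every admissible $P$ satisfies
\begin{equation}
0<\max_{[-1,1]}|P(x,\cdot)|\le2\cdot3^N|P(x,s)|\quad\text{whenever}\quad\IM x\ge C_1e^{C_1|s|}.
\end{equation}
\end{lem}

\begin{proof}
Let $y=\IM x\ge1$. For $s\in[-1,1]$, each quotient $(x-x_j(s))/(x-x_j(0))$ differs from $1$ by at most $2/y$. So $f(s):=P(x,s)/P(x,0)-1$ is bounded on $[-1,1]$ by $(1+2/y)^N-1\le(3^N-1)/y$. In particular $\max_{[-1,1]}|P(x,\cdot)|\le3^N|P(x,0)|$. Since $f\in\E_\omega$, Lemma~\ref{lem:exp}(b) gives $|f(s)|\le1/2$ for $y\ge C_1e^{C_1|s|}$ if $C_1$ is large enough.
\end{proof}

\begin{lem}\label{lem:cubic}
There is $C_2$ such that every admissible $P$ satisfies
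\begin{equation}
P(x,s)\ne0\quad\text{whenever}\quad0\le\IM s\le\tfrac32\quad\text{and}\quad\IM x>C_2(\IM s)^3.
\end{equation}
\end{lem}

The proof of Lemma~\ref{lem:cubic} is given at the end of this section. Fix $K$ so large that
\begin{equation}
g(\eta):=\frac{\sinh K\eta}K-\eta\ \ge\ \begin{cases}C_2(3\eta/2)^3,&0<\eta\le1,\\ C_1e^{C_1\eta},&\eta\ge1.\end{cases}
\end{equation}
Then $P(x,i\eta)\ne0$ for $\IM x>g(\eta)$. Applying this through \eqref{eq:shear} to $F(E,s)$ and to $(-1)^{N'}F(-E,s)$, we obtain the following.

\begin{cor}\label{cor:zeros}
Let $F$ and $v$ be as above, and let $\eta>0$. If $F(E,i\eta)=0$, then $|\IM E|\le vK^{-1}\sinh K\eta$.
\end{cor}

Knowing the spectrum is not enough for a uniform bound on the exponential of a non-normal matrix. We will bound the resolvent and use the Kreiss matrix theorem \cite{Kreiss} in the form \cite[Thm 18.5]{TE}: \emph{if an $N\times N$ matrix $A$ satisfies $\|(z-A)^{-1}\|\le\kappa/\RE z$ for all $z$ with $\RE z>0$, then $\|e^{tA}\|\le eN\kappa$ for all $t\ge0$.}

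\begin{proof}[Proof of Thm~\ref{thm:main}]
Fix $k\in\R^d$ and any $v>v(\omega)$, and put
\begin{equation}
B(x,s):=x+s-v^{-1}H(k+s\omega),\qquad P(x,s):=\det B(x,s).
\end{equation}
Then $P$ is admissible by \eqref{eq:shear}. Let $y:=\IM x>g(\eta)$. For unit vectors $\phi,\psi\in\C^N$, the function $f(s):=\langle\phi,\operatorname{adj}(B(x,s))\psi\rangle$ belongs to $\E_\omega$. For real $s$ we have $\|B(x,s)^{-1}\|\le1/y$ by self-adjointness, and therefore
\begin{equation}\label{eq:adj}
|f(s)|\le|P(x,s)|/y\qquad(s\in\R).
\end{equation}

Suppose first that $\eta\le1$. By Lemma~\ref{lem:cubic}, the function $P(x,\eta\,\cdot)\in\E_{\eta\omega}$ has no zeros in the disc $|s-i|<1/2$. Using Lemma~\ref{lem:exp}(b), then \eqref{eq:adj}, and then Lemma~\ref{lem:exp}(c), we find
\begin{equation}
|f(i\eta)|\le C'\max_{[-\eta,\eta]}|f|\le\frac{C'}y\max_{[-\eta,\eta]}|P(x,\cdot)|\le\frac{C''}y|P(x,i\eta)|.
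\end{equation}
If $\eta\ge1$, we argue on $[-1,1]$ and use Lemma~\ref{lem:far} in the last step. In both cases
\begin{equation}
\|B(x,i\eta)^{-1}\|\le C_3e^{C_3\eta}/y.
\end{equation}

Put $E=v(x+i\eta)$ and $\Lambda:=vK^{-1}\sinh K\eta\ge v\eta$. The condition $y>g(\eta)$ means that $\IM E>\Lambda$. For such $E$ we have shown that
\begin{equation}
\|(E-H(k+i\eta\omega))^{-1}\|\le\frac{C_3e^{C_3\eta}}{\IM E-v\eta}\le\frac{C_3e^{C_3\eta}}{\IM E-\Lambda}.
\end{equation}
The Kreiss matrix theorem for $A=-iH(k+i\eta\omega)-\Lambda$ now gives
\begin{equation}
\|e^{-itH(k+i\eta\omega)}\|\le eNC_3e^{C_3\eta}e^{\Lambda t}\qquad(t\ge0).
\end{equation}
For $t<0$ we apply the same argument to $-H$. Finally, let $v\downarrow v(\omega)$, enlarge $K$, and use \eqref{eq:fiber}.
\end{proof}

It remains to prove Lemma~\ref{lem:cubic}. The model case is $P=x+s^3$. Among the curves $x=cs^\gamma$ with $0\le\gamma<3$, the only ones that are real and non-increasing on the real axis are the constants and the lines of negative slope, and these have no points with both $\IM x>0$ and $\IM s>0$. We reduce to this observation by a Newton polygon argument, a classical device in the theory of hyperbolic polynomials; compare \cite{Bron}.

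\begin{proof}[Proof of Lemma~\ref{lem:cubic}]
There is nothing to prove for real $s$. If the lemma fails, then after real translations there is a sequence of admissible polynomials with
\begin{equation}
P(iy_0,i\eta)=0,\qquad0<\eta\le\tfrac32,\qquad T:=\log(y_0/\eta^3)\to\infty.
\end{equation}
We suppress the index of the sequence and assume that $T$ is large.

\smallskip\noindent
\emph{Step 1: Following a zero.} For $y>0$ put
\begin{equation}
\rho(y):=\min\big(\{2\}\cup\{|s|:\IM s>0,\ P(iy,s)=0\}\big).
\end{equation}
The entire function $P(iy,\cdot)$ has no real zeros, so $\rho$ is positive and, by Hurwitz's theorem, continuous. Let $Y:=C_1e^{2C_1}$. Lemma~\ref{lem:far} gives $y_0<Y$ and $\rho(Y)=2$. Thus the function $3\log\rho(y)-\log y$ is at most $-T$ at $y_0$ and equals $\log(8/Y)$ at $Y$.

For $z\in[-T,-T/2]$, let $y(z)$ be the first point of $[y_0,Y]$ at which this function equals $z$, and put $r(z):=\rho(y(z))$. Then $y(z)$ is increasing in $z$, and
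\begin{equation}\label{eq:z}
z=3\log r(z)-\log y(z),\qquad r(z)^3\le Ye^{-T/2}\to0.
\end{equation}
In particular, $P(iy(z),\cdot)$ has a zero of modulus $r(z)$ in the upper half-plane.

\smallskip\noindent
\emph{Step 2: Choosing a scale.} Write $P(x,s)=\sum a_{jl}x^js^l$. The coefficients are real. Let $I$ be the set of pairs $(j,l)$ with $l<q$ and $a_{jl}\ne0$, and for $\iota=(j,l)\in I$ put
\begin{equation}
L_\iota(z):=\log\big(|a_{jl}|\,y(z)^j\,r(z)^l\big).
\end{equation}
We say that two distinct $\iota,\iota'\in I$ are \emph{tied} at $z$ if $|L_\iota(z)-L_{\iota'}(z)|\le\sqrt T$. If $\iota-\iota'=(J,L)$, then by \eqref{eq:z}
\begin{equation}\label{eq:tie}
L_\iota(z)-L_{\iota'}(z)=\text{const}+\frac{3J+L}3\log y(z)+\frac L3\,z.
\end{equation}
Call the pair \emph{steep} if $L\ne0$ and $L(3J+L)\ge0$. For a steep pair, the last two terms of \eqref{eq:tie} are monotone in the same direction. So the set of $z$ at which the pair is tied has diameter at most $6\sqrt T$.

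Next, consider two pairs whose differences are linearly independent. If both are tied, then $\log y(z)$ and $\log r(z)$, and hence $z$, are confined to intervals of length $\mathcal O(\sqrt T)$.

The number of pairs is bounded, and $z$ ranges over an interval of length $T/2$. We can therefore fix $z$ such that no steep pair is tied and the differences of all tied pairs are parallel. Write $y=y(z)$ and $r=r(z)$.

\smallskip\noindent
\emph{Step 3: Passing to the limit.} Let $A:=\max_{\iota\in I}e^{L_\iota(z)}$. For $l\ge q$, Lemma~\ref{lem:exp}(a) gives $|a_{jl}|y^jr^l\le q!\,(C^l/l!)\,rA$, and $r\to0$. Hence, along a subsequence,
\begin{equation}
A^{-1}P(yx,r\sigma)\to Q(x,\sigma)
\end{equation}
locally uniformly on $\C^2$, where $Q$ is a non-zero real polynomial. By Step 1,
\begin{equation}\label{eq:zeroQ}
Q(i,\sigma_0)=0\quad\text{for some $\sigma_0$ with}\quad|\sigma_0|=1,\ \IM\sigma_0\ge0.
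\end{equation}
So $Q$ contains at least two monomials. Any two of its monomials are tied for large $T$. By Step 2, their exponents lie on one line, and the direction $(J,L)$ of this line is not steep. This means that $J\ne0$ and $\gamma:=-L/J\in[0,3)$. Writing $\gamma=a/b$ in lowest terms, with $b\ge1$, we obtain
\begin{equation}
Q(x,\sigma)=c_0\,x^{j_0}\sigma^{l_0}\prod_h(x^b-c_h\sigma^a),\qquad c_0\ne0,\ c_h\in\C\setminus\{0\}.
\end{equation}

\smallskip\noindent
\emph{Step 4: The contradiction.} By Hurwitz's theorem, $Q(\cdot,1)$ and $Q(\cdot,-1)$ have only real zeros. This excludes $b\ge3$. It also excludes $b=2$, because $a$ is then odd. So $b=1$, $a\in\{0,1,2\}$, and all $c_h$ are real.

Since the functions $x_j$ are non-increasing, for $\IM x>0$ we have
\begin{equation}
\IM\frac{\partial_sP(x,s)}{P(x,s)}=\IM\sum_j\frac{-x_j'(s)}{x-x_j(s)}\le0
\end{equation}
for almost every real $s$. By continuity the left side is non-positive for every real $s$. This inequality passes to the limit, where for $\sigma=\pm1$ it reads
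\begin{equation}
\sum_h\frac{a\,c_h\sigma^{a-1}}{|x-c_h\sigma^a|^2}\le0\qquad(\IM x>0).
\end{equation}
Letting $x\to c_h\sigma^a$ shows that $a\,c_h\sigma^{a-1}\le0$ for both signs of $\sigma$. Hence either $a=0$, or $a=1$ and all $c_h<0$. In both cases $\IM(i-c_h\sigma_0^a)\ge1$ for every $h$, which contradicts \eqref{eq:zeroQ}.
\end{proof}

\section{The asymptotic velocity at large coupling}\label{sec:large}

In this section we prove Thm~\ref{thm:large}, apart from the first inequality in \eqref{eq:alpha}, which is treated in Appendix~\ref{app:level}. The expansions \eqref{eq:series} need not be uniform in $k$, so they cannot simply be differentiated. Lemma~\ref{lem:M} and Corollary~\ref{cor:zeros} allow us to work with pointwise limits only.

\begin{proof}[Proof of Thm~\ref{thm:large}]
Let $\Delta(k)$ be the Floquet matrix of $\Delta$. The coefficient of $\mu^{-p_0}$ in
\begin{equation}
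\sum_j(E_j(k)/\mu)^{p_0}=\Tr\big(V+\mu^{-1}\Delta(k)\big)^{p_0}
\end{equation}
is $\Tr\Delta(k)^{p_0}$. This is a sum over closed walks on the discrete torus, with non-negative Fourier coefficients. It is not constant, because a straight walk of length $p_0$ winds around the torus. So some $\zeta_j^{(r)}$ with $r\le p_0$ is not constant. Thus $\alpha$ exists and $\alpha\le p_0-1$.

For every real $k$,
\begin{equation}\label{eq:pointwise}
\mu^\alpha\big(E_j(k)-E_j(0)\big)\to f_j(k)-f_j(0)\quad\text{as }\mu\to\infty.
\end{equation}
With $c:=\max_j\Lip(f_j)\in(0,\infty]$, this implies
\begin{equation}\label{eq:liminf}
\liminf_{\mu\to\infty}\mu^\alpha v_{Asy}^{(\mu)}\ge c.
\end{equation}

For the converse, fix $\eta>0$ and let $M_\mu:=\max_{|\omega|=1}M(\eta\omega)$, computed for $H_\mu$. Lemma~\ref{lem:M} gives $M_\mu\ge\eta v_{Asy}^{(\mu)}$, so
\begin{equation}
\theta:=\liminf_{\mu\to\infty}\frac{\mu^{-\alpha}}{M_\mu}<\infty.
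\end{equation}
We work along a sequence $\mu\to\infty$ that realizes $\theta$. Choose $k_\mu\in[0,2\pi]^d$, unit vectors $\omega_\mu$, and $a_\mu\in\R$ such that $a_\mu+iM_\mu$ or $a_\mu-iM_\mu$ is an eigenvalue of $H_\mu(k_\mu+i\eta\omega_\mu)$. Put $b_{j,\mu}:=(E_j(0)-a_\mu)/M_\mu$ and
\begin{equation}
R_\mu(x,k):=\frac{\det\big(a_\mu+M_\mu x-H_\mu(k)\big)}{\prod_jM_\mu|i-b_{j,\mu}|}
=\prod_j\frac{x-b_{j,\mu}-(E_j(k)-E_j(0))/M_\mu}{|i-b_{j,\mu}|},
\end{equation}
where the second expression is valid for real $k$. Passing to a subsequence, we may assume that $k_\mu\to k_*$, $\omega_\mu\to\omega_*$, and $b_{j,\mu}\to b_j\in[-\infty,\infty]$. By \eqref{eq:pointwise}, for real $k$ the function $R_\mu$ converges pointwise to a non-zero multiple of
\begin{equation}
R(x,k):=\prod_{j:\ |b_j|<\infty}\Big(x-b_j-\theta\big(f_j(k)-f_j(0)\big)\Big).
\end{equation}
All $R_\mu$ lie in the finite-dimensional span of the functions $x^je^{i\nu\cdot k}$ with $j\le N$ and $|\nu|_1\le N$. So their coefficients converge, $R$ lies in the same span, and
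\begin{equation}
R(\pm i,k_*+i\eta\omega_*)=0\quad\text{for one of the two signs.}
\end{equation}
If $\theta$ were zero, $R$ would be independent of $k$ and have only real zeros. Hence $\theta>0$. It follows that $\mu^\alpha v_{Asy}^{(\mu)}$ is bounded as $\mu\to\infty$, and \eqref{eq:liminf} gives $c<\infty$.

We can now apply Corollary~\ref{cor:zeros} to $R(x,k_*+s\omega_*)$ with $v=\theta c$. This gives $1\le\theta cK^{-1}\sinh K\eta$, and so
\begin{equation}
\limsup_{\mu\to\infty}\mu^\alpha v_{Asy}^{(\mu)}\le\frac1{\eta\theta}\le c\,\frac{\sinh K\eta}{K\eta}.
\end{equation}
Letting $\eta\to0$ proves the first formula in \eqref{eq:large}.

The functions in \eqref{eq:pointwise} are periodic and, as we now know, uniformly Lipschitz. So they converge uniformly, and
\begin{equation}
E_j(k)=\sum_{r\le\alpha}\zeta_j^{(r)}\mu^{1-r}+\mu^{-\alpha}\big(f_j(k)+o(1)\big)
\end{equation}
uniformly in $k$. The bands $E_j(\R^d)$ are intervals of length $\mathcal O(\mu^{-\alpha})$. Bands with inequivalent indices are at a distance at least of order $\mu^{1-\alpha}$ from each other. The second formula in \eqref{eq:large} follows, and the limit is positive because some $f_j$ is continuous and not constant.
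\end{proof}

\begin{ex}\label{ex}
Let $d=1$ and $p=6$, and consider the potentials with values
\begin{equation}
V_1=(0,1,2,0,-2,-1),\qquad V_2=(0,1,2,0,-1,-2).
\end{equation}
They have the same family of level sets, and $m(V_1)=m(V_2)=3$. We claim that
\begin{equation}
v_{Asy}^{(\mu)}\sim3\mu^{-2}\ \text{ for }V_1,\qquad v_{Asy}^{(\mu)}\sim3\mu^{-3}\ \text{ for }V_2.
\end{equation}
By \eqref{eq:der}, the four bands near $\pm\mu$ and $\pm2\mu$ have velocities $\mathcal O(\mu^{-5})$. For the other two, let $\Pi$ be the projection onto the zero set $3\Z$ of $V$, and let $G$ be multiplication by $1/V$ off this set and by $0$ on it. Since $\Pi\Delta\Pi=0$, degenerate perturbation theory gives the effective operator
\begin{equation}
-\mu^{-1}\Pi\Delta G\Delta\Pi+\mu^{-2}\Pi\Delta G\Delta G\Delta\Pi+\mathcal O(\mu^{-3}).
\end{equation}
For $V_1$ the first term vanishes, and the second is a hopping of strength $\mu^{-2}/2$ on $3\Z$. The two bands are $\pm\mu^{-2}|\cos3k|+\mathcal O(\mu^{-3})$, and Thm~\ref{thm:large} gives the claim.

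For $V_2$ the first term is diagonal with entries $\mp1/(2\mu)$, so the two bands are $\mu^{-1}(1+o(1))$ apart. Then $|D'(E_j)|=\prod_{j'\ne j}|E_j-E_{j'}|\sim4\mu^3$ uniformly in $k$, and \eqref{eq:der} gives the claim. In particular, $|\spec H_\mu|$ has order $\mu^{-3}$ for $V_2$, while the bound of \cite{Last,Sab} is $\mathcal O(\mu^{-2})$.
\end{ex}

\begin{remark}
The proofs of Thm~\ref{thm:main} and of \eqref{eq:large} use only that $H(k)$ is a Hermitian matrix of trigonometric polynomials of bounded degree; for a different degree one enlarges the set of frequencies in \eqref{eq:ode}. Thus Thm~\ref{thm:main} holds for every self-adjoint periodic operator of finite range, with $K$ depending only on the dimension, the number of states per cell, and the range. Likewise, \eqref{eq:large} holds on every connected, locally finite $\Z^d$-periodic graph with finite quotient, which is the setting of \cite{Sab}. There $p_0$ is replaced by the length of the shortest closed walk in the quotient whose lift is not closed.
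\end{remark}

\appendix

\section{Exponential polynomials}\label{app:exp}

\begin{proof}[Proof of Lemma~\ref{lem:exp}]
Equation \eqref{eq:ode} has leading coefficient $1$, and its other coefficients are bounded uniformly for $|\omega|\le1$. Differentiating it repeatedly gives (a).

For (b) and (c), normalize $f$ by $\max_{l<q}|f^{(l)}(0)|=1$. Then (a) gives $|f(s)|\le e^{C|s|}$. The normalized solutions depend continuously on $\omega$ and on their initial data. So they form a compact family under locally uniform convergence, and this family does not contain $0$. Hence $\max_{[-1,1]}|f|$ is bounded below on it, which proves (b).

If (c) failed, a sequence of normalized solutions without zeros in $|s-i|<1/2$ would converge to a function $f\not\equiv0$ with $f(i)=0$. This contradicts Hurwitz's theorem.
\end{proof}

\section{The level set bound}\label{app:level}

We prove that $\alpha\ge m-1$, where $m=m(V)$. Put $\varepsilon=1/\mu$ and $A_\varepsilon=V+\varepsilon\Delta$. Fix a value $a$ of $V$, and let $L=V^{-1}(a)$ and $\Pi=\chi_L$. For small $\varepsilon$, let $\Pi_\varepsilon$ be the spectral projection of $A_\varepsilon$ for the part of its spectrum near $a$, and put $S_\varepsilon:=\Pi\Pi_\varepsilon\Pi$ on $\ell^2(L)$. The map $\Pi_\varepsilon\Pi S_\varepsilon^{-1/2}$ is unitary from $\ell^2(L)$ onto the range of $\Pi_\varepsilon$, and it commutes with the period translations. So the functions $\varepsilon E_j(k)$ near $a$ are the band functions of
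\begin{equation}
B_\varepsilon:=S_\varepsilon^{-1/2}\,\Pi A_\varepsilon\Pi_\varepsilon\Pi\,S_\varepsilon^{-1/2}.
\end{equation}
Expanding the resolvent in the Riesz formula for $\Pi_\varepsilon$ gives a norm convergent series $B_\varepsilon=\sum_r\varepsilon^rB^{(r)}$. Each $B^{(r)}$ is self-adjoint and periodic, and its matrix elements vanish for $|n-n'|_1>r$.

Join two sites of $L$ if their $\ell^1$-distance is less than $m$. By the definition of $m$, all components of this graph are finite, and there are finitely many of them up to period translations. The operator $\sum_{r<m}\varepsilon^rB^{(r)}$ is a direct sum over these components, so its spectrum is finite. Its band functions are continuous and therefore constant. Weyl's inequality now gives $\varepsilon(E_j(k)-E_j(0))=\mathcal O(\varepsilon^m)$. Since $a$ was arbitrary, $\alpha+1\ge m$. \qed

\end{document}
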